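\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}

\title{\bf A short proof of the Wilks-type theorems in random graph models with increasing dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yan, Li, Xu, Yang and Zhu proved that, in the $\beta$-model and the Bradley--Terry model, the likelihood ratio statistic for a specified or homogeneous null on $r$ parameters is asymptotically normal with mean $r$ and variance $2r$. We give one short proof for both models and both nulls. It compares the maximum of the likelihood with its value at a weighted least squares fit, and controls the errors by a single fourth moment. The proof requires only $b_n=o(r^{1/2})$, where $1/b_n$ is the smallest variance of an edge. This is weaker than the original conditions. A brief additional argument gives the chi-square limits for fixed $r$ when $b_n=o(n^{1/3})$, where $n$ is the number of nodes. It includes the specified null in the Bradley--Terry model, for which the chi-square limit had been reported to fail.
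\end{abstract}

\section{Introduction}

In the $\beta$-model [\citet{CDS}], each of $n$ nodes carries a parameter $\beta_i$, and the edge indicators $a_{ij}$, $i<j$, are independent with
\begin{equation}\label{model-beta}
\mathrm{logit}\,\PP(a_{ij}=1)=\beta_i+\beta_j .
\end{equation}
In the Bradley--Terry model [\citet{BT}], the nodes are items that are compared in pairs, and the outcomes are independent with
\begin{equation}\label{model-bt}
\mathrm{logit}\,\PP(i\text{ beats }j)=\beta_i-\beta_j .
\end{equation}
Either model has about $n$ parameters and order $n^2$ observations, so the theorem of \citet{Wilks} does not apply.

\citet{YLXYZ} showed that its conclusion nevertheless survives. Let $\ell$ be the log-likelihood, and let $\widehat{\bs\beta}$ and $\widehat{\bs\beta}^0$ be the maximum likelihood estimators (MLEs) in the full model and under the null. Put
\[
\Lambda=2\{\ell(\widehat{\bs\beta})-\ell(\widehat{\bs\beta}^0)\}.
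\]
Their main theorem concerns a null that fixes $r$ parameters or makes them equal. Under growth conditions on the parameters, it states that
\begin{equation}\label{wilks}
\frac{\Lambda-r}{\sqrt{2r}}\dto N(0,1)\qquad\text{as } r\to\infty .
\end{equation}
Their proof uses entrywise approximations of several inverse information matrices, Newton--Kantorovich bounds for the MLEs, sixth-order moments of the degrees, and a martingale central limit theorem for squared degrees. Each model and each null is treated separately.

This paper gives a proof that needs none of these steps. Write $1/b_n$ for the smallest variance of a single edge or comparison. We obtain the following.
\begin{itemize}
\item The limit \eqref{wilks} holds in both models and under both nulls when $b_n=o(r^{1/2})$. This contains Theorems 1 and 3 of \citet{YLXYZ}.
\item For fixed $r$, the statistic $\Lambda$ has the classical chi-square limit in both models and under both nulls when $b_n=o(n^{1/3})$. This contains their Theorems 2 and 4, and corrects their assertion about the specified null in the Bradley--Terry model.
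\end{itemize}

Three choices make the proof short. First, we work with the vector of logits. The model and the null become two nested subspaces, and the one graph inequality needed for \eqref{wilks} passes automatically from the larger to the smaller. Second, we locate the MLE relative to the weighted least squares fit, which is linear in the data. The sum of the fourth powers of that fit controls the existence of the MLE, the Taylor remainder and the variance of the cubic term. Third, we keep the quadratic term as the squared length of a projection. It would be exactly chi-square for Gaussian data, so it is enough to replace the edges by Gaussian variables one at a time.

\subsection{Related work}

Consistency and asymptotic normality of the MLE were established by \citet{CDS} and \citet{YX} in the $\beta$-model, and by \citet{SY} in the Bradley--Terry model. The closest work is \citet{YLXYZ}. We take from it the problem, and the observation that the cubic term must be bounded through cancellation. \citet{NB} proved \eqref{wilks} in the hypergraph $\beta$-model for a simple null with bounded parameters. They analyze the MLE by a leave-one-out method and reduce $\Lambda$ to a sum of squared degrees.

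Likelihood expansions in growing dimension were developed by \citet{Portnoy} for exponential families and by \citet{Spokoiny} under fourth-order smoothness conditions. \citet{CPZ} formulate the logistic likelihood ratio in terms of subspaces, as we do, and determine when the Wilks approximation holds for a Gaussian design at the zero parameter. \citet{NSSU} use the cubic term as a correction to the likelihood ratio in logistic regression.

The individual tools below are known. Localizing a logistic MLE through the inequality $|\psi'''|\le\psi''$ is the self-concordance method of \citet{Bach}. Expansion around a one-step estimator is a classical device, which \citet{HLX} used to prove consistency and normality in the Bradley--Terry model on general graphs. Lemma \ref{lem-path} is the familiar bound on effective resistance by disjoint paths, and Lemma \ref{lem-l1} is an elementary analogue of their $\ell_1$ bound for voltages. We bound the cubic term with the convex Poincar\'e inequality [\citet{BLM}]. The Gaussian replacement is Lindeberg's method [e.g., \citet{Chatterjee}], which \citet{XZW} applied to squared norms of high-dimensional sums. Our contribution is to combine these tools into a short proof of the theorems.

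Sections \ref{sec-beta} and \ref{sec-bt} state the results for the two models, and Section \ref{sec-disc} comments on their scope. Section \ref{sec-proof} contains all the proofs.

\section{Wilks-type theorems for the $\beta$-model}\label{sec-beta}

Under \eqref{model-beta}, the log-likelihood is
\[
\ell(\bs\beta)=\sum_{i<j}\big\{a_{ij}(\beta_i+\beta_j)-\log(1+e^{\beta_i+\beta_j})\big\},\qquad \bs\beta\in\R^n .
\]
The true parameter and the integer $r\le n$ may depend on $n$, and limits are taken as $n\to\infty$. At the true parameter, set
\begin{equation}\label{def-b}
b_n=\max_{i\ne j}\frac{(1+e^{\beta_i+\beta_j})^2}{e^{\beta_i+\beta_j}},\qquad
c_n=\min_{i\ne j}\frac{(1+e^{\beta_i+\beta_j})^2}{e^{\beta_i+\beta_j}},
\end{equation}
so that $b_n\ge c_n\ge4$. We use $c_n$ only to compare conditions. In all four theorems, part of the conclusion is that both MLEs exist and are unique with probability tending to one.

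\begin{theorem}\label{thm-beta}
Suppose that $b_n=o(r^{1/2})$. Then \eqref{wilks} holds in the $\beta$-model under each of the following:
\begin{itemize}
\item[(a)] the specified null $H_0:\beta_i=\beta_i^0$, $i=1,\ldots,r$, with known values $\beta_i^0$;
\item[(b)] the homogeneous null $H_0:\beta_1=\cdots=\beta_r$.
\end{itemize}
\end{theorem}

Theorem 1 of \citet{YLXYZ} assumes $b_n^5/c_n^2=o(r^{1/2}/(\log n)^2)$ in case (a) and $b_n^{15}/c_n^9=o(r^{1/2}/(\log n)^3)$ in case (b). Since $c_n\le b_n$, either assumption implies ours. For bounded parameters, $r$ may now tend to infinity arbitrarily slowly. For $r\asymp n$, the edge probabilities may be of any order larger than $n^{-1/2}$, compared with about $n^{-1/6}$ before.

The next result covers a fixed number of tested parameters.

\begin{theorem}\label{thm-beta-fixed}
Suppose that $r$ is fixed and $b_n=o(n^{1/3})$.
\begin{itemize}
\item[(a)] Under the specified null with $r\ge1$, we have $\Lambda\dto\chi^2_r$.
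\item[(b)] Under the homogeneous null with $r\ge2$, we have $\Lambda\dto\chi^2_{r-1}$.
\end{itemize}
\end{theorem}

The earlier condition was $b_n^3/c_n=o(n^{1/6}/\log n)$, which forces $b_n=o(n^{1/12})$.

\section{Wilks-type theorems for the Bradley--Terry model}\label{sec-bt}

Let items $i<j$ be compared $k_{ij}$ times, where $1\le k_{ij}\le K$ for a constant $K$, and let $a_{ij}$ count the wins of $i$. We identify the parameters by setting $\beta_1=0$. Under \eqref{model-bt}, the log-likelihood is, up to a constant,
\[
\ell(\bs\beta)=\sum_{i<j}\big\{a_{ij}(\beta_i-\beta_j)-k_{ij}\log(1+e^{\beta_i-\beta_j})\big\}.
\]
Define $b_n$ and $c_n$ by \eqref{def-b}, with $\beta_i-\beta_j$ in place of $\beta_i+\beta_j$.

\begin{theorem}\label{thm-bt}
Suppose that $b_n=o(r^{1/2})$. Then \eqref{wilks} holds in the Bradley--Terry model under each of the following:
\begin{itemize}
\item[(a)] the specified null $H_0:\beta_i=\beta_i^0$, $i=2,\ldots,r$;
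\item[(b)] the homogeneous null $H_0:\beta_2=\cdots=\beta_r$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-bt-fixed}
Suppose that $r$ is fixed and $b_n=o(n^{1/3})$.
\begin{itemize}
\item[(a)] Under the specified null with $r\ge2$, we have $\Lambda\dto\chi^2_{r-1}$.
\item[(b)] Under the homogeneous null with $r\ge3$, we have $\Lambda\dto\chi^2_{r-2}$.
\end{itemize}
\end{theorem}

\citet{YLXYZ} obtained Theorem \ref{thm-bt} under $b_n^7/c_n^4=o(r^{1/2}/(\log n)^2)$, and Theorem \ref{thm-bt-fixed}(b) under $b_n^{11}/c_n^6=o(n^{1/2}/(\log n)^{5/2})$. These conditions again imply ours.

\begin{remark}
Theorem \ref{thm-bt-fixed}(a) contradicts an assertion that \citet{YLXYZ} support by an informal argument and a simulation. Their argument rests on a term of order $n^{-1/2}$ in $\widehat\beta_i-\widehat\beta_i^0$ for $i>r$. That term is the same for every $i>r$, so it cancels from all logits between untested items. As a check on our statement, note that $\Lambda$ does not depend on the reference item. The specified null $\beta_2=\cdots=\beta_r=0$ says that $r$ items have equal merit. After relabelling it is a homogeneous null, and their own Theorem 4 gives the limit $\chi^2_{r-1}$. We have not tried to reproduce their simulation.
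\end{remark}

\section{Discussion}\label{sec-disc}

The proof of Theorems \ref{thm-beta} and \ref{thm-bt} never uses the form of the null. It gives $(\Lambda-\nu)/\sqrt{2\nu}\dto N(0,1)$ for any null made of $\nu$ independent affine restrictions, provided that $b_n=o(\nu^{1/2})$. It also does not use the upper bound $K$. The proof for fixed $r$ does use $K$, as well as the fact that the null involves only $r$ nodes.

We do not claim that the conditions on $b_n$ are optimal. We have also kept the assumption that every pair is observed. For increasing $r$, this assumption is needed only in Lemma \ref{lem-path}, which would be the statement to replace for a sparser comparison design.

\section{Appendix}\label{sec-proof}

We begin with notation that covers both models. Regard the data as independent Bernoulli trials $a_e$, $e\in\cE$. A pair $i<j$ carries one trial in the $\beta$-model and $k_{ij}$ trials in the Bradley--Terry model. Put
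\[
p_e=\E a_e,\qquad \bar a_e=a_e-p_e,\qquad v_e=p_e(1-p_e),\qquad \kappa_e=\E\bar a_e^3=v_e(1-2p_e).
\]
Then $1/b_n\le v_e\le1/4$ and $|\kappa_e|\le v_e$. On $\R^{\cE}$ we use
\[
\langle x,z\rangle=\sum_e v_ex_ez_e,\qquad \|x\|^2=\langle x,x\rangle,\qquad \|x\|_\infty=\max_e|x_e|,
\]
and $P_M$ is the orthogonal projection onto a subspace $M$ for this inner product. The ordinary Euclidean product and norm are written $h\cdot h'$ and $|h|$. The symbol $\lesssim$ denotes an inequality up to a constant that does not depend on $n$.

Say that $\gamma\in\R^n$ \emph{generates} $x\in\R^{\cE}$ if $x_e=\gamma_i\pm\gamma_j$ for each trial $e$ on each pair $i<j$. The sign is plus in the $\beta$-model and minus in the Bradley--Terry model. Let $L$ be the space of all generated vectors. Let $L_0\subset L$ be the subspace generated by differences of two parameters that satisfy the null, and let $D$ be its orthogonal complement in $L$. For $n\ge3$ the map $\gamma\mapsto x$ is a bijection from the parameter space onto $L$. Hence $\nu=\dim D$ is the number of restrictions: $r$ or $r-1$ in the $\beta$-model, and $r-1$ or $r-2$ in the Bradley--Terry model.

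Let $\eta_e=\bar a_e/v_e$ and $\psi_e(t)=\log\E\exp(t\bar a_e)$. If $\gamma$ generates $x$, then $\ell(\bs\beta+\gamma)-\ell(\bs\beta)$ equals
\[
\Phi(x)=\langle\eta,x\rangle-\sum_e\psi_e(x_e).
\]
The function $\Phi$ is strictly concave, and
\begin{equation}\label{eq-Lambda}
\Lambda=2\max_L\Phi-2\max_{L_0}\Phi .
\end{equation}
We have $\psi_e''(t)=\mu(1-\mu)$, where $\mathrm{logit}\,\mu=\mathrm{logit}\,p_e+t$. Thus $\psi_e'''=(1-2\mu)\psi_e''$ and $\psi_e''''=(1-6\psi_e'')\psi_e''$ are both at most $\psi_e''$ in absolute value. It follows that
\begin{equation}\label{eq-curv}
v_e\exp(-|t|)\le\psi_e''(t)\le v_e\exp(|t|).
\end{equation}
By integration, for $|t|\le1$,
\begin{equation}\label{eq-taylor}
|\psi_e'(t)-v_et|\le v_et^2,\qquad
\big|\psi_e(t)-\tfrac12v_et^2-\tfrac16\kappa_et^3\big|\le v_et^4 .
\end{equation}

Finally, set
\[
\rho=\frac{3b_n}{n-2}.
\]
The hypothesis of each theorem implies $b_n^2=o(n)$, so $\rho b_n\to0$. We may therefore assume that $n\ge5$ and $\rho\le1$.

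\subsection{Proof outline of Theorems \ref{thm-beta}--\ref{thm-bt-fixed}}

For a nonrandom subspace $M\subset L$, define
\[
y=P_M\eta,\qquad T_3=\sum_e\kappa_ey_e^3,\qquad T_4=\sum_ev_ey_e^4 .
\]
The vector $y$ is the weighted least squares fit, or one Newton step from the true parameter. We show that $2\max_M\Phi=\|y\|^2-T_3/3+O(T_4)$, and that $T_3$ and $T_4$ are $O_p(b_n)$. Taking $M=L$ and $M=L_0$ reduces $\Lambda$ to $\|P_D\eta\|^2$, which is close in law to $\chi^2_\nu$. For fixed $r$ an error of order $b_n$ is too large, and Section \ref{sec-fixed} removes it by expanding at the restricted MLE.

\subsection{Proofs for Theorems \ref{thm-beta} and \ref{thm-bt}}

The argument rests on four lemmas, which are proved in Section \ref{sec-lemmas}. The last three hold for every nonrandom subspace $M\subset L$, with constants that do not depend on $M$.

\begin{lemma}\label{lem-path}
Every $x\in L$ satisfies $\|x\|_\infty^2\le\rho\|x\|^2$ and $\|x\|_\infty^4\le9\rho\sum_ev_ex_e^4$.
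\end{lemma}

\begin{lemma}\label{lem-onestep}
If $\rho T_4\le1/144$, then $\Phi$ has a unique maximizer $\hat x$ on $M$, and
\[
\|\hat x-y\|\le6\sqrt{T_4},\qquad \big|2\Phi(\hat x)-\|y\|^2+T_3/3\big|\le5T_4 .
\]
\end{lemma}

\begin{lemma}\label{lem-moments}
We have $\E T_4\lesssim b_n$ and $\E|T_3|\lesssim b_n$.
\end{lemma}

\begin{lemma}\label{lem-chi}
Let $m=\dim M\ge1$, and let $\varphi$ be a bounded function with three bounded continuous derivatives. There is a constant $C_\varphi$, depending only on $\varphi$, such that
\[
\bigg|\E\varphi\Big(\frac{\|y\|^2-m}{\sqrt{2m}}\Big)-\E\varphi\Big(\frac{\chi_m^2-m}{\sqrt{2m}}\Big)\bigg|\le C_\varphi\sqrt\rho .
\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm-beta} and \ref{thm-bt}]
Take $M=L$ or $M=L_0$. By Lemma \ref{lem-moments}, $\rho T_4=O_p(\rho b_n)=o_p(1)$. Lemma \ref{lem-onestep} therefore applies with probability tending to one. It shows that the MLE exists and is unique, and that $2\max_M\Phi=\|P_M\eta\|^2+O_p(b_n)$. By \eqref{eq-Lambda} and Pythagoras' theorem,
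\[
\Lambda=\|P_D\eta\|^2+O_p(b_n).
\]
Since $4\le b_n=o(r^{1/2})$ and $r-2\le\nu\le r$, we have $\nu\to\infty$. Lemma \ref{lem-chi} with $M=D$ and the central limit theorem for $\chi^2_\nu$ give $(\|P_D\eta\|^2-\nu)/\sqrt{2\nu}\dto N(0,1)$. The error $O_p(b_n)$ is $o_p(r^{1/2})$, and replacing $\nu$ by $r$ does not change the limit. This proves \eqref{wilks}.
\end{proof}

\subsection{Proofs of the supporting lemmas}\label{sec-lemmas}

\begin{proof}[Proof of Lemma \ref{lem-path}]
Let $e$ be a trial on the pair $i<j$. Arrange the other $n-2\ge3$ nodes in a cycle, and let $k'$ be the successor of $k$. The $n-2$ paths $i,k,k',j$ are edge-disjoint. Along each of them, $x_e$ is a signed sum of three coordinates of $x$, because
\[
\gamma_i\pm\gamma_j=(\gamma_i\pm\gamma_k)\mp(\gamma_k\pm\gamma_{k'})+(\gamma_{k'}\pm\gamma_j).
\]
Apply H\"older's inequality on each path and add the results. For $q\ge1$, this gives
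\[
(n-2)|x_e|^q\le3^{q-1}\sum_f|x_f|^q\le3^{q-1}b_n\sum_fv_f|x_f|^q .
\]
Take $q=2$ and $q=4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-onestep}]
Let $B=\{w\in M:\|w\|\le1/(2\sqrt\rho)\}$. Lemma \ref{lem-path} gives $\|y\|_\infty\le1/2$, and $\|w\|_\infty\le1/2$ for $w\in B$. Also $\langle\eta,w\rangle=\langle y,w\rangle$ for $w\in M$, and $\psi_e''\ge v_e/3$ on $[-1,1]$. For $w\in B$, Taylor's formula at $y$, followed by \eqref{eq-taylor} and the Cauchy--Schwarz inequality, yields
\begin{equation}\label{eq-onestep}
\Phi(y+w)-\Phi(y)\le\sum_e\{v_ey_e-\psi_e'(y_e)\}w_e-\frac{\|w\|^2}{6}
\le\sqrt{T_4}\,\|w\|-\frac{\|w\|^2}{6}.
\end{equation}
The radius of $B$ is at least $6\sqrt{T_4}$, so the right side is nonpositive on the boundary of $B$. By concavity, $\Phi(y+w)\le\Phi(y)$ for all $w\in M\setminus B$. Hence $\Phi$ attains its maximum over $M$ at a point $\hat x\in y+B$, which is unique by strict concavity.

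At $w=\hat x-y$, the left side of \eqref{eq-onestep} is nonnegative. Therefore $\|\hat x-y\|\le6\sqrt{T_4}$ and $0\le\Phi(\hat x)-\Phi(y)\le3T_4/2$. Finally, by \eqref{eq-taylor}, the value $2\Phi(y)=2\|y\|^2-2\sum_e\psi_e(y_e)$ is within $2T_4$ of $\|y\|^2-T_3/3$.
\end{proof}

The next two proofs share a moment bound. Choose an orthonormal basis $z^1,\ldots,z^m$ of $M$, and put $h_e=(z_e^1,\ldots,z_e^m)^\top\in\R^m$. Then $(P_Mu)_e=\sum_fv_fu_f\,(h_e\cdot h_f)$ for every $u$. In particular,
\[
y_e=\sum_f(h_e\cdot h_f)\bar a_f,\qquad \|y\|^2=\Big|\sum_f\bar a_fh_f\Big|^2 .
\]
Orthonormality says that $\sum_fv_fh_fh_f^\top=I_m$. This gives the two identities in
\begin{equation}\label{eq-h}
\sum_fv_f(h_e\cdot h_f)^2=|h_e|^2,\qquad \sum_ev_e|h_e|^2=m\le n,\qquad |h_e|^2\le\rho .
\end{equation}
For the last inequality, apply Lemma \ref{lem-path} to $(h_e\cdot h_f)_{f\in\cE}\in M$. This vector has norm $|h_e|$, and its $e$th coordinate is $|h_e|^2$.

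Now let $\xi_f$ be independent centered variables with $\E\xi_f^2\le v_f$ and $\E\xi_f^4\le v_f$. The variables $\bar a_f$, $N(0,v_f)$ and $0$ all qualify. By \eqref{eq-h}, the sum $W=\sum_f(h_e\cdot h_f)\xi_f$ satisfies
\begin{equation}\label{eq-W}
\E W^2\le|h_e|^2,\qquad
\E W^4\le3|h_e|^4+\sum_fv_f(h_e\cdot h_f)^4\le4\rho|h_e|^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem-moments}]
By \eqref{eq-h} and \eqref{eq-W}, $\E T_4\le4\rho n\lesssim b_n$. Likewise, $|\E y_e^3|=|\sum_f\kappa_f(h_e\cdot h_f)^3|\le\rho|h_e|^2$, so $|\E T_3|\le\rho n\lesssim b_n$.

To bound the fluctuation of $T_3$, we use the convex Poincar\'e inequality [\citet[Theorem 3.17]{BLM}]. For a convex, continuously differentiable function $F$ of independent Bernoulli variables $a_f$, it states that
\begin{equation}\label{eq-poincare}
\Var F\le\E\sum_f(\partial F/\partial a_f)^2 .
\end{equation}
(Indeed, the Efron--Stein inequality gives $\Var F\le\sum_fv_f\E(F|_{a_f=1}-F|_{a_f=0})^2$. By convexity, each increment lies between the values of $\partial F/\partial a_f$ at $a_f=0$ and $a_f=1$. Each of these two outcomes has probability at least $v_f$.)

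Write $T_3=F_+-F_-$, where $F_\pm=\sum_e\max\{\pm\kappa_ey_e^3,0\}$. Both functions are convex and continuously differentiable in $(a_f)$, because $y$ is affine in $(a_f)$. For $F=F_\pm$, put $u_e=v_e^{-1}\partial F/\partial y_e$, so that $|u_e|\le3y_e^2$. The chain rule gives $\partial F/\partial a_f=\sum_ev_eu_e(h_e\cdot h_f)=(P_Mu)_f$. Hence
\[
\sum_f(\partial F/\partial a_f)^2\le b_n\|P_Mu\|^2\le b_n\|u\|^2\le9b_nT_4 .
\]
By \eqref{eq-poincare}, $\Var F_\pm\lesssim b_n^2$. Thus $\E|T_3|\le|\E T_3|+(\Var F_+)^{1/2}+(\Var F_-)^{1/2}\lesssim b_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-chi}]
Put $G(s)=\varphi\big((|s|^2-m)/\sqrt{2m}\big)$ for $s\in\R^m$. In $\E G(\sum_e\bar a_eh_e)$, replace the $\bar a_e$ one at a time by independent $N(0,v_e)$ variables. The final sum is $N(0,I_m)$, so its squared norm is $\chi^2_m$.

Consider the step that replaces $\bar a_e$. Write $h=h_e$, let $S$ be the sum of the other terms, and set $g(t)=G(S+th)$ and $A(t)=h\cdot(S+th)$. With constants depending only on $\varphi$,
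\[
|g'''(t)|=\bigg|\frac{8A(t)^3}{(2m)^{3/2}}\,\varphi'''+\frac{12A(t)|h|^2}{2m}\,\varphi''\bigg|
\lesssim\frac{|A(t)|^3+|h|^3}{m}
\lesssim\frac{|h\cdot S|^3+(1+|t|^3)|h|^3}{m}.
\]
Here we used $m\ge1$, Young's inequality and $|h|\le1$. By \eqref{eq-W} and the Cauchy--Schwarz inequality, $\E|h\cdot S|^3\le2\sqrt\rho\,|h|^2$. Also $|h|^3\le\sqrt\rho\,|h|^2$.

Let $\xi$ be either $\bar a_e$ or its replacement. In both cases $\xi$ is independent of $S$, has mean $0$ and variance $v_e$, and satisfies $\E|\xi|^3+\E\xi^6\lesssim v_e$. Expand $g(\xi)$ to second order at $0$. The expected Taylor polynomials agree in the two cases, and the expected absolute remainders are $\lesssim\sqrt\rho\,v_e|h_e|^2/m$. Summing over $e$ and using \eqref{eq-h} proves the lemma.
\end{proof}

\subsection{Proofs for Theorems \ref{thm-beta-fixed} and \ref{thm-bt-fixed}}\label{sec-fixed}

Here $r$ is fixed, $n$ is large, and constants may depend on $r$ and $K$. The only new ingredient is that vectors in $D$ are concentrated on the trials that involve a tested node.

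\begin{lemma}\label{lem-l1}
If $z\in D$ and $\|z\|=1$, then $\sum_ev_e|z_e|\lesssim(nb_n)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\gamma$ generate $z$. In the Bradley--Terry model, add a constant to $\gamma$ so that $\sum_{j>r}\gamma_j=0$; this does not change $z$. Let $\cE_1$ be the set of trials that involve a node in $\{1,\ldots,r\}$. Put $Q=\sum_{e\notin\cE_1}v_ez_e^2$ and $\Gamma=\sum_{j>r}\gamma_j^2$. Expanding the squares gives
\[
b_nQ\ge\sum_{r<i<j}(\gamma_i\pm\gamma_j)^2\ge(n-r-2)\Gamma .
\]
Let $x$ be generated by $(0,\ldots,0,\gamma_{r+1},\ldots,\gamma_n)$. Under each of the four nulls $x\in L_0$, so $\langle z,x\rangle=0$. Since $x=z$ outside $\cE_1$,
\[
Q=-\sum_{e\in\cE_1}v_ez_ex_e\le\Big(\sum_{e\in\cE_1}v_ex_e^2\Big)^{1/2}\le(Kr\Gamma)^{1/2}.
\]
The two displays give $Q^2\lesssim b_nQ/n$, that is, $Q\lesssim b_n/n$. By the Cauchy--Schwarz inequality on $\cE_1$ and on its complement,
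\[
\sum_ev_e|z_e|\le(Krn)^{1/2}+(Kn^2Q)^{1/2}\lesssim(nb_n)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-beta-fixed} and \ref{thm-bt-fixed}]
By Lemmas \ref{lem-onestep} and \ref{lem-moments}, with probability tending to one $\Phi$ has unique maximizers $\hat x$ on $L$ and $\hat x^0$ on $L_0$. Write $\hat x^0=y+w$, where $y=P_{L_0}\eta$. Lemmas \ref{lem-path}--\ref{lem-moments} give
\[
\|\hat x\|_\infty=o_p(1),\qquad \|\hat x^0\|_\infty=o_p(1),\qquad \|w\|^2=O_p(b_n).
\]

Step 1. We find the limit of the score statistic. The gradient of $\Phi$ at $\hat x^0$, for the inner product $\langle\cdot,\cdot\rangle$, is
\[
s=\eta-\hat x^0-u,\qquad\text{where } u_e=\psi_e'(\hat x_e^0)/v_e-\hat x_e^0 .
\]
It is orthogonal to $L_0$, so $\sigma:=P_Ls=P_Ds=P_D\eta-P_Du$. By \eqref{eq-taylor}, with probability tending to one, $|u_e|\le(\hat x^0_e)^2\le2y_e^2+2w_e^2$ for all $e$. Let $z\in D$ be a nonrandom unit vector. Using $\|z\|_\infty\le\sqrt\rho$, the bound $\E y_e^2\le\rho$ and Lemma \ref{lem-l1}, we get
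\[
|\langle z,u\rangle|\le2\sum_ev_e|z_e|y_e^2+2\sqrt\rho\,\|w\|^2=O_p\big(b_n^{3/2}n^{-1/2}\big)=o_p(1).
\]
Since $\nu=\dim D$ is fixed, it follows that $\|P_Du\|=o_p(1)$. Lemma \ref{lem-chi} with $M=D$ now gives $\|\sigma\|^2\dto\chi^2_\nu$. In particular, $\|\sigma\|_\infty\le\sqrt\rho\,\|\sigma\|=o_p(1)$.

Step 2. We compare $\Lambda$ with $\|\sigma\|^2$. Let $\varepsilon=\|\hat x\|_\infty+\|\hat x^0\|_\infty+\|\sigma\|_\infty$, so that $\varepsilon=o_p(1)$. For each of $\delta=\sigma$ and $\delta=\hat x-\hat x^0$, Taylor's formula and \eqref{eq-curv} give
\[
\Phi(\hat x^0+\delta)-\Phi(\hat x^0)=\langle\sigma,\delta\rangle-\frac\lambda2\|\delta\|^2
\quad\text{for some }\lambda\in[\exp(-\varepsilon),\exp(\varepsilon)].
\]
For the first choice, the left side is at most $\Lambda/2$. For the second, it equals $\Lambda/2$, while the right side is at most $\|\sigma\|^2/(2\lambda)$. Therefore
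\[
\{2-\exp(\varepsilon)\}\|\sigma\|^2\le\Lambda\le\exp(\varepsilon)\|\sigma\|^2,
\]
and $\Lambda\dto\chi^2_\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bach(2010)]{Bach}
Bach, F. (2010). Self-concordant analysis for logistic regression. \emph{Electronic Journal of Statistics}, 4, 384--414.

\bibitem[Boucheron et~al.(2013)]{BLM}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press.

\bibitem[Bradley and Terry(1952)]{BT}
Bradley, R. A. and Terry, M. E. (1952). Rank analysis of incomplete block designs: I. The method of paired comparisons. \emph{Biometrika}, 39, 324--345.

\bibitem[Chardon et~al.(2026)]{CPZ}
Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.

\bibitem[Chatterjee(2006)]{Chatterjee}
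Chatterjee, S. (2006). A generalization of the Lindeberg principle. \emph{Annals of Probability}, 34, 2061--2076.

\bibitem[Chatterjee et~al.(2011)]{CDS}
Chatterjee, S., Diaconis, P. and Sly, A. (2011). Random graphs with a given degree sequence. \emph{Annals of Applied Probability}, 21, 1400--1435.

\bibitem[Han et~al.(2026)]{HLX}
Han, R., Luo, Y. and Xu, Y. (2026). Bradley--Terry model under general comparison graphs. arXiv:2610.06237.

\bibitem[Nandy and Bhattacharya(2024)]{NB}
Nandy, S. and Bhattacharya, B. B. (2024). Degree heterogeneity in higher-order networks: Inference in the hypergraph $\beta$-model. \emph{IEEE Transactions on Information Theory}, 70, 6000--6024.

\bibitem[Naumov et~al.(2026)]{NSSU}
Naumov, A., Samsonov, S., Spokoiny, V. and Ulyanov, V. (2026). Effective-dimension bounds in the central limit theorem for Euclidean balls. arXiv:2610.12722.

\bibitem[Portnoy(1988)]{Portnoy}
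Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. \emph{Annals of Statistics}, 16, 356--366.

\bibitem[Simons and Yao(1999)]{SY}
Simons, G. and Yao, Y.-C. (1999). Asymptotics when the number of parameters tends to infinity in the Bradley--Terry model for paired comparisons. \emph{Annals of Statistics}, 27, 1041--1060.

\bibitem[Spokoiny(2024)]{Spokoiny}
Spokoiny, V. (2024). Finite sample expansions and risk bounds in high-dimensional SLS models. arXiv:2404.14227.

\bibitem[Wilks(1938)]{Wilks}
Wilks, S. S. (1938). The large-sample distribution of the likelihood ratio for testing composite hypotheses. \emph{Annals of Mathematical Statistics}, 9, 60--62.

\bibitem[Xu et~al.(2014)]{XZW}
Xu, M., Zhang, D. and Wu, W. B. (2014). $L^2$ asymptotics for high-dimensional data. arXiv:1405.7244.

\bibitem[Yan et~al.(2025)]{YLXYZ}
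Yan, T., Li, Y., Xu, J., Yang, Y. and Zhu, J. (2025). Likelihood ratio tests in random graph models with increasing dimensions. \emph{Journal of the American Statistical Association}, doi:10.1080/01621459.2025.2488477. arXiv:2311.05806.

\bibitem[Yan and Xu(2013)]{YX}
Yan, T. and Xu, J. (2013). A central limit theorem in the $\beta$-model for undirected random graphs with a diverging number of vertices. \emph{Biometrika}, 100, 519--524.

\end{thebibliography}

\end{document}
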